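\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{One-dimensional lattice Bose gas released from a $1/t$ harmonic trap: ballistic tail and shift of the Efimovian threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hard-core bosons on a chain, at arbitrary filling, while the frequency of a harmonic trap is lowered as $\lambda/t$. In the continuum limit the cloud is known to grow self-similarly, with a continuously varying exponent for $\lambda<1/2$ and a log-periodic modulation for $\lambda>1/2$. We derive the long-time behaviour rigorously without taking this limit. The bulk of the cloud keeps the continuum exponent and period. The top of the band, however, feeds a ballistic tail of universal shape, whose weight decays as $t^{-\theta}$ with $\theta=(\sqrt{1+4\lambda^2}-1)/2$. For $\lambda<\sqrt2$ this tail controls the root-mean-square radius, which grows as the pure power $t^{(5-\sqrt{1+4\lambda^2})/4}$. The log-periodic continuum law for the radius is recovered only for $\lambda>\sqrt2$. We prove that the amplitude of the tail is nonzero for every thermal state and, for almost every initial trap frequency, for every ground state. It is extensive when the initial cloud has a Mott core.
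\end{abstract}

\section{Introduction}
The release of a trapped one-dimensional Bose gas is a standard probe of its dynamics \cite{RM,Wilson}. For impenetrable bosons in the continuum, a harmonic trap with any time dependence only dilates the cloud, by a factor that solves the Ermakov--Pinney equation \cite{MG}. The ramp $\omega(t)=\lambda/t$ is special because it introduces no time scale. Deng et al.\ \cite{Deng} predicted and observed that it makes a scale-invariant Fermi gas expand through log-periodic plateaus, the Efimovian expansion. Scopa and Karevski \cite{SK} considered this ramp for hard-core lattice bosons. After a low-density continuum approximation, they found that the size of the cloud grows as $t^{x(\lambda)}$ with
\be\label{x}
x(\lambda)=\tfrac12\Big(1+{\rm Re}\sqrt{1-4\lambda^2}\Big),
\ee
and is modulated log-periodically when $\lambda>1/2$. The continuum solution has since been applied to periodic driving, finite temperature and correlations \cite{SUK,Atas,Dean}. Gharashi and Blume \cite{GB} broke scale invariance by a finite contact interaction, and argued that the Efimovian period is restored at late times.

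The lattice also breaks scale invariance. Since the gas becomes ever more dilute, one might expect the lattice to become irrelevant as well. We show that this is true for typical particles and false for the radius of the cloud. We obtain the bulk profile, the tail and the growth of all moments for the lattice model of \cite{SK}, for any particle number and any localized initial state.

Our analysis uses the known analogy between a band particle in a parabolic trap and a pendulum \cite{Pezze}. For the $1/t$ ramp the pendulum is damped. Flows of the same type govern scattering by potentials homogeneous of degree zero. There Herbst and Skibsted \cite{HS} proved that no state remains in an unstable channel, and Hassell, Melrose and Vasy \cite{HMV} described generalized eigenfunctions near the stable and unstable fixed points. We borrow their strategy of combining phase-space propagation with a local study of each fixed point. What we need in addition is the exact weight of the unstable channel, its effect on the moments, and a proof that it does not vanish for physical states. The resulting two-branch spectrum of moments is known in classical transport as strong anomalous diffusion \cite{Cast}, and its tail as an infinite density \cite{Reb}.

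Section \ref{MOD} defines the model and states the results. Section \ref{LOC} localizes the orbitals in phase space, and sections \ref{TOP} and \ref{BOT} treat the top and the bottom of the band. The moments follow in section \ref{MOM} and the amplitude of the tail in section \ref{AMP}. We conclude in section \ref{CON}.

\section{The model}\label{MOD}
\subsection{Hard-core bosons in a $1/t$ trap}
For $t\ge t_0>0$ we consider $N$ hard-core bosons on the infinite chain, with
\be
H(t)=-\frac12\sum_j\big(b^\dagger_{j+1}b_j+{\rm h.c.}\big)+\sum_j\Big(1+\frac{\lambda^2j^2}{2t^2}\Big)n_j ,\qquad\lambda>0 .
\ee
The initial frequency is $\lambda/t_0$; reference \cite{SK} takes $t_0=1$. The Jordan--Wigner transformation preserves the density and gives free fermions. We write an orbital as $\psi(k)=(2\pi)^{-1/2}\sum_j\psi_je^{-ijk}$ on the circle $\T$. The position operator is then $X=i\de_k$, and
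\be\label{h}
i\de_t\psi=h(t)\psi,\qquad h(t)=1-\cos k+\frac{\lambda^2X^2}{2t^2}.
\ee
The propagator $U(t,t')$ preserves every Sobolev space $H^m(\T)$, as the Dyson series in $\cos k$ shows. If $\phi_\alpha$ are the initial fermionic natural orbitals and $n_\alpha$ their occupations, the density and its moments are
\be\label{rho}
\rho(j,t)=\sum_\alpha n_\alpha\big|(U(t,t_0)\phi_\alpha)_j\big|^2,\qquad M_q(t)=\sum_j|j|^q\rho(j,t).
\ee
Our only assumption on the initial state, pure or mixed, is that all $M_q(t_0)$ are finite. The occupied orbitals are then smooth in $k$. Ground states at any filling, canonical Gibbs states and Fock states are all allowed.

\subsection{The damped pendulum}
In the variables $y=X/t$ and $\tau=\ln t$, the classical equations of (\ref{h}) are autonomous:
\be\label{flow}
\frac{\dd k}{\dd\tau}=-\lambda^2y,\qquad\frac{\dd y}{\dd\tau}=\sin k-y .
\ee
We call the flow $\Phi_\tau$. The energy $E=1-\cos k+\lambda^2y^2/2$ obeys $\dd E/\dd\tau=-\lambda^2y^2$. There are two fixed points. The origin is a sink, with slowest decay rate $\beta=1-x(\lambda)$, and $\lambda=1/2$ is its critical damping. The point $(\pi,0)$ is a saddle, with exponents $\theta$ and $-1-\theta$, where
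\be
\theta=\tfrac12\Big(\sqrt{1+4\lambda^2}-1\Big),\qquad\theta(1+\theta)=\lambda^2 .
\ee

A smooth flow $\dd k/\dd\tau=v(k)$ with a simple zero $k_*$ becomes linear in the smooth coordinate
\be\label{lin}
z=(k-k_*)\exp\int_{k_*}^k\Big(\frac{v'(k_*)}{v(k')}-\frac1{k'-k_*}\Big)\dd k' .
\ee
The unstable manifold of the saddle therefore has a parametrization $\Gamma(z)=(K(z),Y(z))$, $z\in\R$, with
\be\label{Gamma}
\Phi_\tau\Gamma(z)=\Gamma(e^{\theta\tau}z),\qquad K(0)=\pi,\qquad K'(0)=1 .
\ee
For $z\ne0$ its energy is below $2$, so both branches fall into the sink by LaSalle's principle. Hence $Y(z)=O(|z|^{-\beta'/\theta})$ at large $|z|$ for every $\beta'<\beta$.

Let $\cA$ be the compact set formed by $\Gamma(\R)$ and the origin. A bounded backward orbit must converge to a fixed point, so it lies in $\cA$. Along every other backward orbit $E$, and thus $|y|$, tends to infinity.

\subsection{Long-time behaviour of the cloud}
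Set $\xi(t)=t^{x(\lambda)}$ for $\lambda\neq1/2$ and $\xi(t)=\sqrt t\ln t$ for $\lambda=1/2$. Set also $q_c=\theta/\beta$ and, for $\lambda>1/2$, $\nu=\sqrt{\lambda^2-1/4}$. We prove the following statements as $t\to\infty$, for all $\lambda$, $t_0$, $N$ and all allowed initial states.

\medskip\noindent{\bf (A) Bulk.} There are absolutely continuous probability measures $p_\tau$ such that, for bounded continuous $f$,
\be\label{bulk}
\frac1N\sum_jf\big(j/\xi(t)\big)\rho(j,t)-\int f\,\dd p_{\ln t}\to0 .
\ee
They do not depend on $\tau$ for $\lambda\le1/2$, and are $2\pi/\nu$-periodic in $\tau$ for $\lambda>1/2$.

\medskip\noindent{\bf (B) Tail.} There is a constant $\cC\ge0$ such that, for bounded continuous $f$ vanishing near zero,
\be\label{tail}
t^{\theta}\sum_jf(j/t)\rho(j,t)\to\cC\int_\R f\big(Y(z)\big)\,\dd z .
\ee
Thus the tail depends on the initial state only through $\cC$.

\medskip\noindent{\bf (C) Moments.} With $m_q(\tau)=\int|u|^q\dd p_\tau(u)$,
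\be\label{mom}
M_q(t)=\begin{cases}N\xi(t)^q\,\big[m_q(\ln t)+o(1)\big],&0<q<q_c,\\[3pt]
t^{q-\theta}\,\big[\cC\int_\R|Y(z)|^q\dd z+o(1)\big],&q>q_c .\end{cases}
\ee
Both integrals are finite and positive in the stated ranges. At $q=q_c$ one has $M_q=t^{qx(\lambda)+o(1)}$.

\medskip\noindent{\bf (D) Amplitude.} Fix $\lambda>0$.
\begin{enumerate}
\item[(i)] For every $t_0$, $\cC>0$ for all Gibbs states of $H(t_0)$ at positive temperature, and for the ground state when $N$ is large enough.
\item[(ii)] For $t_0$ outside a closed set of measure zero, $\cC>0$ for the ground state at every $N\ge1$.
\item[(iii)] Let all levels of $h(t_0)$ below a fixed $E_F>0$ be filled, and let $t_0\to\infty$. If $E_F>2$, so that the cloud has a Mott core, then $\cC\ge c\,Nt_0^{\theta}$ with $c>0$. If $E_F<2$, then $\cC$ is smaller than any power of $1/t_0$.
\end{enumerate}

\noindent Since $q_c<2$ exactly when $\lambda<\sqrt2$, the radius $R=(M_2/N)^{1/2}$ obeys, whenever $\cC>0$,
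\be\label{R}
R(t)\simeq\begin{cases}R_0\;t^{(5-\sqrt{1+4\lambda^2})/4},&\lambda<\sqrt2,\\[3pt]
R_0\sqrt t\,\big[1+B\cos(2\nu\ln t+\varphi)\big]^{1/2},&\lambda>\sqrt2,\end{cases}
\ee
where $R_0>0$, $|B|<1$ and $\varphi$ depend on the state. At $\lambda=1/2$ and $\lambda=1$, for example, the exponent is $0.896$ and $0.691$, whereas (\ref{x}) gives $1/2$ in both cases.

\section{Localization in phase space}\label{LOC}
Until section \ref{MOM} we follow a single normalized smooth orbital $\psi(t)=U(t,t_0)\phi$. The symbol $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$, and $C$ denotes constants independent of $t$.

\subsection{Semiclassical calculus}
The role of Planck's constant is played by $1/t$. For a symbol $b(k,y)$, bounded with all its derivatives, the Weyl quantization is
\be
\Op_t(b)_{jl}=\int_\T\frac{\dd k}{2\pi}\,e^{i(j-l)k}\,b\Big(k,\frac{j+l}{2t}\Big).
\ee
We use the following standard facts \cite[chapters 4, 11, 14]{Zw}. They hold also for symbols that depend on $t$ with uniform bounds.
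\begin{enumerate}
\item[(S1)] $\Op_t(b)$ is uniformly bounded, and $\Op_t(b)\Op_t(c)=\Op_t(bc)+O(1/t)$. The product is $O(t^{-\infty})$ if the supports are disjoint and one of them is compact.
\item[(S2)] For compactly supported $b$ and smooth real $S(k)$, one has $e^{itS}\Op_t(b)e^{-itS}=\Op_t(c)+O(t^{-\infty})$, with $c$ supported in the support of $b(k,y+S'(k))$.
\item[(S3)] For $f\in C_c^\infty(\R)$, one has $f(h(t))=\Op_t(c)+O(t^{-\infty})$ as a map from $L^2$ to any $H^m$. The symbol $c$ is supported in $\supp f\circ E$, and equals one on open sets where $f\circ E=1$.
\end{enumerate}
A direct computation of matrix elements gives
\begin{multline}
t\big(\de_t\Op_t(b)+i[h(t),\Op_t(b)]\big)\\
=\Op_t\Big(-\lambda^2y\,\de_kb-y\,\de_yb+t\sin k\,\big[b(k,y+\tfrac1{2t})-b(k,y-\tfrac1{2t})\big]\Big).
\end{multline}
The symbol on the right is the derivative of $b$ along (\ref{flow}), plus an asymptotic series in $t^{-2}$ whose coefficients are differential operators acting on $b$. Solving order by order gives Egorov's theorem. For compactly supported $b$, uniformly for $s$ in compact subsets of $(0,\infty)$,
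\be\label{Eg}
U(st,t)^\dagger\,\Op_{st}(b)\,U(st,t)=\Op_t(b_s)+O(t^{-\infty}),
\ee
where $b_s=b\circ\Phi_{\ln s}+O(1/t)$ is supported in $\Phi_{-\ln s}(\supp b)$.

We say that $\psi$ has \emph{order $\gamma$} at a point if $\|\Op_t(b)\psi(t)\|=O(t^{-\gamma})$ for some compactly supported $b$ equal to one near that point. It is \emph{negligible} there if the same $b$ works for all $\gamma$. By (S1) and a partition of unity, order $\gamma$ at every point of a compact set $\supp c$ implies $\|\Op_t(c)\psi\|=O(t^{-\gamma})$. By (\ref{Eg}), both properties propagate along the orbits of $\Phi$ in both directions.

\subsection{Concentration on the attractor}
If $F_j$ is bounded and $|F_{j+1}-F_j|\le1$, the anti-Hermitian part of $e^Fhe^{-F}$ has norm at most $\sinh1<3/2$. It follows that
\be\label{cone}
|U(t,t_0)_{jl}|\le e^{\frac32(t-t_0)-|j-l|}.
\ee
For $|j|>2t$ we split the sum over $l$ at $|l|=|j|/8$. The inner part is $O(|j|e^{-|j|/8})$. The outer part is bounded by the norm of $\phi$ on $|l|>|j|/8$, which is $O(|j|^{-\infty})$. Hence $\psi$ is negligible for $|y|>2$.

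Every point outside $\cA$ comes from this region, so $\psi$ is negligible off $\cA$. For any compactly supported $b$ equal to one near $\cA$, and every $m$,
\be\label{att}
\|\psi(t)-\Op_t(b)\psi(t)\|_{H^m}=O(t^{-\infty}).
\ee
Here the case $m>0$ follows from $m=0$ by interpolation, since the $H^m$ norms of both terms are $O(t^m)$.

\section{Escape from the top of the band}\label{TOP}
\subsection{Regularity of the amplitude}
For $z$ away from zero, $1-\cos K(z)\le E(\Gamma(z))$ stays away from $2$. Over a small interval $I$ around $\pi$, the set $\cA$ is therefore a single graph. Let $S(k)$ be the value of $E$ on it, extended smoothly to $\T$. Invariance under (\ref{flow}) shows that the graph is $y=S'(k)$, so that on $I$
\be\label{HJ}
S=1-\cos k+\tfrac12\lambda^2S'^2,\qquad S(\pi)=2 .
\ee
The velocity $v=-\lambda^2S'$ satisfies $v(K(z))=\theta zK'(z)$, and we shrink $I$ until $v'>0$ on it. Writing $\psi=e^{-itS}a$ gives, exactly on $I$,
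\be\label{tr}
t\de_ta+va'+\tfrac12v'a=\frac{i\lambda^2}{2t}\,a'' .
\ee

We first show that all derivatives of $a$ stay bounded near $\pi$. Take a smaller interval $J=K([-z_1,z_1])$. Take a smooth real function $\eta$ with one bump on each side of $J$ inside $I$. Normalize the bumps so that $w'=-2\eta^2/v$ defines a weight $w\ge0$, supported in $I$ and equal to one on $J$. Put $a_m=\de_k^ma$ and $N_m^2=\int w|a_m|^2$. Differentiating (\ref{tr}) $m$ times and integrating by parts, we get
\be\label{en}
t\de_tN_m^2\le-2\|\eta a_m\|^2-\frac{2\lambda^2}{t}\,{\rm Im}\!\int\frac{\overline{\eta a_m}\,(\eta a_m)'}{v}-2m(\min_Iv')N_m^2+CN_m\sum_{l<m}N_l .
\ee
By (\ref{att}) and (S2), the part of $\eta a_m$ with $|X|>\varepsilon t$ is $O(t^{-\infty})$ in $H^1$, for any $\varepsilon>0$. Hence
\be
t^{-1}\|(\eta a_m)'\|\le\varepsilon\|\eta a_m\|+O(t^{-\infty}).
\ee
As $v$ does not vanish on $\supp\eta$, for small $\varepsilon$ the first two terms of (\ref{en}) add up to at most $O(t^{-\infty})$. Since $N_0\le1$, induction on $m$ shows that each $N_m$ is bounded. So $a$ is bounded in every $C^m(J)$.

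\subsection{Decay of the amplitude}
For $A(z,t)=K'(z)^{1/2}a(K(z),t)$, the left side of (\ref{tr}) becomes $(t\de_t+\theta z\de_z+\theta/2)A$. Backward characteristics stay in $J$. For $|z|\le z_1$ and $t\ge t_1\ge t_0$ we obtain
\be\label{char}
\Big|t^{\theta/2}A(z,t)-t_1^{\theta/2}A\big((t_1/t)^\theta z,t_1\big)\Big|\le C\int_{t_1}^t t'^{\,\theta/2-2}\sup_J|a''(t')|\,\dd t' .
\ee
Suppose that $a=O(t^{-\gamma})$ in $C^2(J)$. Then (\ref{char}) gives $\sup_J|a|=O(t^{-\gamma'})$ with $\gamma'=\min(\theta/2,\gamma+1/2)$. Interpolation with the bounded higher derivatives gives $a=O(t^{-\gamma'+\varepsilon})$ in every $C^m(J)$. Starting from $\gamma=0$, finitely many such steps lead to
\be\label{dec}
\|a(t)\|_{C^m(J)}=O(t^{-\theta/2+\varepsilon})\qquad\text{for all $m$ and all $\varepsilon>0$}.
\ee
The integral in (\ref{char}) therefore converges at infinity. Taking $z=0$ proves the existence of
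\be\label{Lam}
\Lambda(\phi)=\lim_{t\to\infty}t^{\theta/2}e^{2it}\psi(\pi,t).
\ee
Letting $t\to\infty$ and then $t_1\to\infty$ in (\ref{char}) gives
\be\label{unif}
t^{\theta/2}A(z,t)\to\Lambda(\phi)\quad\text{uniformly for }|z|\le z_1 .
\ee
In particular $\psi$ has order $\theta/2$ near the saddle. By propagation, it has order $\theta/2$ at every point except the origin.

\subsection{The ballistic tail}
Let $b$ have compact support not containing the origin. Choose $s$ so large that $\Phi_{-\ln s}(\supp b\cap\cA)$ lies on $\Gamma$ with $|z|<z_1/2$. Let $\chi(k)$ be supported in $J$ and equal to one over this arc. By (\ref{Eg}) and (\ref{att}),
\be
\langle\psi(st),\Op_{st}(b)\psi(st)\rangle=\langle\chi\psi(t),\Op_t(b_s)\chi\psi(t)\rangle+O(t^{-\infty}).
\ee
Now $\|(X/t-S')\chi\psi\|=t^{-1}\|(\chi a)'\|=o(t^{-\theta/2})$ by (\ref{dec}). Write $b_s(k,y)=b_s(k,S'(k))+c(k,y)(y-S'(k))$, with $c$ a bounded symbol. The second term contributes $o(t^{-\theta})$. By (\ref{unif}) and (\ref{Gamma}), the first contributes $t^{-\theta}[\,|\Lambda|^2\int b(\Gamma(s^\theta z))\dd z+o(1)]$. Rescaling $z$, we find
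\be\label{tail1}
t^\theta\langle\psi(t),\Op_t(b)\psi(t)\rangle\to|\Lambda(\phi)|^2\int_\R b(\Gamma(z))\,\dd z .
\ee
The choice $b=f(y)$ gives (B) for one orbital and $f\in C_c^\infty$. Continuous $f$ follow by approximation from above and below, the region $|y|>2$ being negligible.

\section{Relaxation to the bottom of the band}\label{BOT}
\subsection{A model on the line}
For small $\delta>0$, take an even cutoff $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and set
\be
D(k)=\tfrac12k^2+\big(1-\cos k-\tfrac12k^2\big)\chi(k/\delta),\qquad k\in\R .
\ee
Let $W(t,t')$ be the propagator of $D(k)+\lambda^2X^2/2t^2$ on $L^2(\R)$. It preserves the Schwartz space, as the Dyson series in $D-k^2/2$ shows. The force $r=D'-k$ can be written as $r=r_1k=r_3k^3$, with $r_1,r_3\in C_c^\infty$ and $\sup|r_1|=O(\delta^2)$. The Heisenberg equations are
\be\label{Heis}
t\de_t\begin{pmatrix}k\\y\end{pmatrix}=L\begin{pmatrix}k\\y\end{pmatrix}+\begin{pmatrix}0\\r(k)\end{pmatrix},\qquad L=\begin{pmatrix}0&-\lambda^2\\1&-1\end{pmatrix}.
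\ee
One has $\|e^{L\ln s}\|\le Cd(s)$ for $s\ge1$. Here $d(s)=s^{-\beta}$, with an extra factor $1+\ln s$ when $\lambda=1/2$.

Let $\mathcal N_l(f,t)^2$ be the sum of $\|Zf\|^2$ over all ordered products $Z$ of $l$ factors $k$ or $y=X/t$. Let $|f|_{m,t}=\sum_{l\le m}\mathcal N_l(f,t)$. We claim that, given $m$, for small enough $\delta$,
\be\label{sink}
\mathcal N_l\big(W(t,t')f,t\big)\le C\,d(t/t')^l\,|f|_{m+2,t'},\qquad l\le m,\quad t\ge t'\ge t_0 .
\ee

To see this, collect the vectors $W^\dagger ZWf$ into a tensor $F_l$, whose norm is the left side of (\ref{sink}). We abbreviate this norm to $\mathcal N_l$. By (\ref{Heis}), $t\de_tF_l=L^{(l)}F_l+G_l$, where $L^{(l)}$ generates the $l$-th tensor power of $e^{L\tau}$. The source $G_l$ consists of products in which one factor $y$ is replaced by $r(k)$. Commuting $r_1$ or $r_3$ to the left, with $[y,r_i]=ir_i'/t$, gives the two bounds
\be\label{src}
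\|G_l\|\le C_l\delta^2\mathcal N_l+C\sum_{i=1}^{l-1}t^{-i}\mathcal N_{l-i},\qquad
\|G_l\|\le C\sum_{i=0}^{l-1}t^{-i}\mathcal N_{l+2-i},
\ee
with $C_l$ independent of $\delta$.

Fix $\beta'<\beta$ with $(m+2)\beta'>m\beta$, and note that $t^{-1}\le C(t/t')^{-\beta'}$. For small $\delta$, the first bound, Gronwall's lemma and induction on $l$ give $\mathcal N_l\le C(t/t')^{-l\beta'}|f|_{m+2,t'}$ for $l\le m+2$. The second bound then gives $\|G_l\|\le C(t/t')^{-(l+2)\beta'}|f|_{m+2,t'}$ for $l\le m$. Since $(l+2)\beta'>l\beta$, Duhamel's formula yields (\ref{sink}).

To return to the lattice, let $\chi_0$ be supported in $|k|<\delta$ and equal to one near zero. Regarded as a function on $\R$, $\chi_0\psi$ obeys
\be\label{Duh}
\chi_0\psi(t)=W(t,t_0)\chi_0\phi+\int_{t_0}^tW(t,t')g(t')\frac{\dd t'}{t'},\qquad
g=-\frac{i\lambda^2}{2t}\big(2\chi_0'\psi'+\chi_0''\psi\big).
\ee
The functions $g$ and $(1-\chi_0)\psi$ are supported away from $k=0$. By (\ref{att}) and section \ref{TOP}, for every $m$,
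\be\label{g}
|g(t)|_{m,t}+\|y^m(1-\chi_0)\psi(t)\|=O(t^{-\theta/2}).
\ee

\subsection{The bulk profile}
By (\ref{Duh}) and (\ref{g}), there is a unit vector $f\in L^2(\R)$ with $\|\chi_0\psi(t)-W(t,t_0)f\|\to0$. The characteristic function of $X/\xi$ is the expectation of a small translation in $k$, and this acts on $\chi_0\psi$ in the same way on $\T$ and on $\R$. By L\'evy's continuity theorem, it is enough to prove (A) for $Wf$. We may also assume that $f$ is a Schwartz function. Indeed, a change of $f$ in norm changes all the laws by a comparable amount in total variation, and this preserves absolute continuity in the limit.

\medskip\noindent\emph{The case $\lambda\ge1/2$.} Let $U_0$ be the continuum propagator, with dispersion $k^2/2$. By (\ref{sink}),
\be
\|\de_t(U_0^\dagger Wf)\|\le C\|k^4Wf\|\le Cd(t/t_0)^4,
\ee
which is integrable. So $Wf$ is asymptotic in norm to a continuum solution. Under $U_0$ the position obeys $\ddot X+\lambda^2X/t^2=0$, whence
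\be\label{QP}
\frac{X(t)}{\sqrt t}=Q\cos(\nu\ln t)+P\sin(\nu\ln t)\quad(\lambda>\tfrac12),\qquad
\frac{X(t)}{\sqrt t}=Q+P\ln t\quad(\lambda=\tfrac12).
\ee
Here $Q$ and $P$ are independent real linear combinations of $X$ and $k$. Every nonzero combination of this kind has absolutely continuous spectrum, and (A) follows. In the periodic case one applies L\'evy's theorem along sequences on which $\ln t$ converges modulo $2\pi/\nu$.

\medskip\noindent\emph{The case $\lambda<1/2$.} Now $\beta<1/2$ and $\lambda^2=\beta x$, with $x=x(\lambda)$. Let $n=\lceil1/\beta\rceil\ge3$. We look for $\tilde S=k^2/2x+\sum_{l=3}^{n-1}s_lk^l$ such that
\be
\Delta=D+\tfrac12\lambda^2\tilde S'^2-\tilde S=O(k^n).
\ee
At order $l$ the unknown $s_l$ is multiplied by $l\beta-1\ne0$, so a solution exists. We cut off the terms with $l\ge3$ close to $k=0$. Then $\Delta$ has compact support, and $\tilde v=-\lambda^2\tilde S'$ satisfies $-\beta_1\le\tilde v'<0$ on $\R$ for some $\beta_1\in(\beta,1/2)$. The function $a=e^{it\tilde S}Wf$ obeys
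\be\label{tr2}
t\de_ta+\tilde va'+\tfrac12\tilde v'a+it\Delta a=\frac{i\lambda^2}{2t}a'' .
\ee
Differentiating twice, we get
\be
t\de_t\|a''\|\le2\beta_1\|a''\|+C(\|a'\|+1)+2t\|\Delta'a'\|+t\|\Delta''a\| .
\ee
Integration by parts gives $\|a'\|^2\le\|a''\|$ and $\|\Delta'a'\|^2\le C\|k^{2n-2}a\|\,\|a''\|+C\|k^{n-2}a\|^2$. We use (\ref{sink}) with $m=2n-2$, together with $n\beta\ge1$. For $t\ge1$ this yields
\be
t\de_t\|a''\|\le2\beta_1\|a''\|+Ct^\beta\|a''\|^{1/2}+Ct^{2\beta}.
\ee
Hence $\|a''\|=O(t^{2\beta_2})$ for any $\beta_2\in(\beta_1,1/2)$, and the right side of (\ref{tr2}) is integrable in $\ln t$.

It follows that $a$ is asymptotic in norm to a solution of (\ref{tr2}) with zero right side. For such a solution $|a|^2\dd k$ is transported by $\dd k/\dd\tau=\tilde v(k)$, with $\tilde v'(0)=-\beta$. By (\ref{lin}), $t^\beta k$ converges along this flow to a smooth function of the initial point with positive derivative. So $t^\beta k$ has an absolutely continuous limit law.

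Finally, $X/\xi=t^\beta k/x+t^\beta(y-k/x)$, and
\be
\|t^\beta(y-k/x)Wf\|\le t^{\beta-1}\|a'\|+Ct^\beta\|k^2a\|\to0 .
\ee
The commutator of the two terms is a number of size $O(t^{2\beta-1})$. By the Baker--Campbell--Hausdorff formula, $X/\xi$ and $t^\beta k/x$ have the same limiting characteristic function. This proves (A).

\section{Moments of the density}\label{MOM}
Given $q>0$, choose an integer $m\ge q/2$ and a corresponding $\delta$. Let $\chi_1$ be supported in $(-\pi,\pi)$ and equal to one on $\supp\chi_0$. With norms taken on the lattice,
\be
\||y|^p\chi_1W(t,t')f\|\le Cd(t/t')^p\,|f|_{m+2,t'},\qquad0\le p\le m .
\ee
For $p=0$ and $p=m$ this follows from (\ref{sink}) and Leibniz's rule, and in between from H\"older's inequality. Multiplying (\ref{Duh}) by $\chi_1$ and using (\ref{g}), we obtain
\be\label{key}
\||y|^{q/2}\psi(t)\|\le C\Big[t^{-\theta/2}+d(t/t_0)^{q/2}+\int_{t_0}^td(t/t')^{q/2}\,t'^{-\theta/2}\frac{\dd t'}{t'}\Big].
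\ee
The integral expresses the competition between the two fixed points. Amplitude reaches the bottom of the band at time $t'$ with weight $t'^{-\theta/2}$, and its velocity then decays as $d(t/t')$.

For $q<q_c$ early arrivals dominate, and (\ref{key}) gives $M_q=O(\xi^q)$. The same bound for a slightly larger $q$ provides uniform integrability in (\ref{bulk}), which proves the first line of (\ref{mom}). The function $m_q$ is continuous, and it is positive because $p_\tau$ has no atom.

For $q>q_c$ late arrivals dominate, and (\ref{key}) gives $M_q=O(t^{q-\theta})$. Apply this with $q'\in(q_c,q)$. The sites $|j|<\varepsilon t$ then contribute at most $C\varepsilon^{q-q'}t^{q-\theta}$ to $M_q$, and the sites $|j|>2t$ are negligible. We use (\ref{tail}) for the remaining sites and let $\varepsilon\to0$. This proves the second line of (\ref{mom}).

At $q=q_c$, (\ref{key}) gives $M_q\le t^{qx+o(1)}$, and (A) gives the matching lower bound.

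It remains to sum over orbitals in (\ref{rho}). Each bound just used says that a family of continuous seminorms on $C^\infty(\T)$, indexed by $t$, is bounded at every $\phi$. By the Banach--Steinhaus theorem the family is bounded by $C\|\phi\|_{H^m}$ for some $m$. For the same reason $\Lambda$ is continuous on some $H^m$. Since $\sum_\alpha n_\alpha\|\phi_\alpha\|^2_{H^m}<\infty$, dominated convergence gives (A), (B) and (C) for the whole gas, with
\be\label{C}
\cC=\sum_\alpha n_\alpha|\Lambda(\phi_\alpha)|^2 .
\ee

The first line of (\ref{R}) is (\ref{mom}) at $q=2$. For $\lambda>\sqrt2$, (\ref{QP}) shows that $m_2(\tau)$ is a positive definite quadratic form in $(\cos\nu\tau,\sin\nu\tau)$, which gives the second line. The energy follows as well, because $\dd\langle H\rangle/\dd t=-\lambda^2M_2/t^3$ and $\langle H\rangle\to0$. For $\lambda<\sqrt2$,
\be
t^{\theta}\langle H(t)\rangle\to\frac{\lambda^2\cC}{\theta}\int_\R Y(z)^2\dd z .
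\ee

\section{The amplitude of the tail}\label{AMP}
The limit (\ref{Lam}) results from interference, and could in principle vanish. We exclude this by continuing to imaginary time, where positivity is available.

\subsection{Release from a single site}
With $V=1+\cos k$, the function $u=e^{2it}\psi$ obeys
\be\label{u}
\de_tu=iVu-\frac{i\lambda^2}{2t^2}X^2u .
\ee
Without $V$ the propagator is $G(t,t')=\exp[\frac{i\lambda^2}2(\frac1t-\frac1{t'})X^2]$. It is a contraction on every $H^m$ whenever ${\rm Im}(1/t)\ge{\rm Im}(1/t')$. This holds along outgoing rays in the closed upper half-plane. We may therefore define
\be
u_*(t)=\sum_{n\ge0}(it)^n\int_{0<s_1<\dots<s_n<1}G(t,s_nt)V\cdots G(s_2t,s_1t)V\,1\;\dd^ns ,
\ee
the solution that starts from the site $j=0$ at $t=0$. The series converges in every $H^m$. Its sum is holomorphic for ${\rm Im}\,t>0$ and continuous for ${\rm Im}\,t\ge0$, and $u_*(-t)=\overline{u_*(t)}$ for real $t$.

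Since $V\ge0$, the evolution along each ray is a contraction in $L^2$. The derivative $u_*'$ solves (\ref{u}) with the bounded source $iV'u_*$. Hence $|u_*(\pi,t)|\le C(1+|t|)$.

By section \ref{TOP}, $t^{\theta/2}u_*(\pi,t)$ has a limit $\Lambda_*$ as $t\to+\infty$. Suppose that $\Lambda_*=0$. The function $(t+i)^{\theta/2}u_*(\pi,t)$ is then polynomially bounded in the half-plane and tends to zero at both ends of the real axis. By the Phragm\'en--Lindel\"of principle it is bounded, so it is the Poisson integral of its boundary values. It must therefore tend to zero along the imaginary axis.

For $t=iT$, however, (\ref{u}) is a heat equation. With $\kappa=k-\pi\in\R$ it reads
\be\label{heat}
\de_Tu=\frac{\lambda^2}{2T^2}\,\de_\kappa^2u-(1-\cos\kappa)u .
\ee
The maximum principle gives $u_*\ge e^{-2}$ at $T=1$. Because $\lambda^2=\theta(1+\theta)$, the Gaussian
\be
e^{-2}\,T^{-\theta/2}\exp\Big(-\frac{T\kappa^2}{2(1+\theta)}\Big)
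\ee
solves (\ref{heat}) with $1-\cos\kappa$ replaced by the larger function $\kappa^2/2$. It is thus a subsolution, and $u_*(\pi,iT)\ge e^{-2}T^{-\theta/2}$ for $T\ge1$. This is a contradiction, so
\be
\Lambda_*\neq0\qquad\text{for every }\lambda>0 .
\ee

\subsection{Thermal states and ground states}
We have shown that the continuous functional $\Lambda$ is not zero, whatever $t_0$. The eigenfunctions of $h(t_0)$ span a dense subspace of $C^\infty(\T)$, so $\Lambda$ is nonzero on one of them. This level is occupied in every Gibbs state, and in the ground state once $N$ is large enough. By (\ref{C}), this proves (D)(i).

For (D)(ii) it suffices to treat the lowest orbital $\phi_0(t_0)$. It is the simple and positive ground state of $X^2+(2t_0^2/\lambda^2)(1-\cos k)$, and we normalize it to have mean one on $\T$. By analytic perturbation theory \cite{Kato} it is holomorphic in $t_0$ near $[0,\infty)$, with values in every $H^m$, and $\phi_0(0)=1$.

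Let $t_0$ lie in the first quadrant, close to the real axis. We evolve $\phi_0(t_0)$ by (\ref{u}) up to $t=1$, along the path on which $1/t$ moves in a straight line. Along it ${\rm Im}(1/t)$ increases, so the Dyson series converges in every $H^m$. We then continue in real time and set $F(t_0)=\lim t^{\theta/2}u(\pi,t)$. This limit is a continuous linear functional of $u(1)$. So $F$ is holomorphic in a connected region above the positive axis and continuous up to that axis, where $|F(t_0)|=|\Lambda(\phi_0(t_0))|$.

For real $t_0\to0$, both $\phi_0(t_0)$ and $u_*(t_0)$ tend to $1$ in $H^m$. The propagator from $t_0$ to $1$ stays bounded on $H^m$. Hence $F(t_0)\to\Lambda_*\ne0$, and $F$ is not identically zero. A nonzero function that is holomorphic in a half-disc and continuous up to its diameter vanishes only on a null subset of the diameter (F.\ and M.\ Riesz, see \cite{Duren}). The real zeros of $F$ thus form a closed set of measure zero, which proves (D)(ii).

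\subsection{The special case of a Mott core}
We now fill all levels below $E_F$ and let $t_0\to\infty$. Weyl's law gives $N=O(t_0)$. By (\ref{C}), $\cC$ is the maximum of $|\Lambda(\phi)|^2$ over normalized $\phi$ in the Fermi sea.

Near $\pi$, the stable manifold of the saddle is the graph $y=S_-'(k)$ of a second solution of (\ref{HJ}), with $S_-(k)>2$ for $k\ne\pi$. Its velocity $v_-=-\lambda^2S_-'$ has slope $-1-\theta$ at $\pi$. Consider
\be
\Psi(t)=\chi(k)\,t^{(1+\theta)/2}e^{-itS_-(k)}\,b(k,t),\qquad b\sim\sum_{n\ge0}t^{-n}b_n(k),
\ee
where $\chi$ has small support in $J$ and equals one near $\pi$. We insert this in (\ref{tr}), with $v_-$ in place of $v$, and pass to the coordinate (\ref{lin}) with the same Jacobian factor as in section \ref{TOP}. The transport equations take the form
\be
\big(n+(1+\theta)z\de_z\big)B_n=f_n ,
\ee
where $f_0=0$ and $f_n$ is determined by $B_{n-1}$. They have the smooth solutions $B_0=1$ and $B_n(z)=(1+\theta)^{-1}\int_0^1s^{n/(1+\theta)-1}f_n(sz)\dd s$. In particular $b_0>0$. After asymptotic summation, $\Psi$ solves (\ref{h}) up to $O(t^{-\infty})$ and a cutoff error of polynomial size. By (S2), this error is localized on the stable manifold over $\supp\chi'$. Choose $E_1>2$ such that $E>E_1$ there, with $E_1<E_F$ if $E_F>2$.

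Let $\phi$ be any normalized vector in the spectral subspace $h(t_0)\le E_1$. Let $c$ be a symbol with compact support in $\{E>E_1\}$. We claim that $\|\Op_t(c)\psi(t)\|=O(t^{-\infty})$, uniformly in $\phi$ and in $t\ge t_0\ge1$. Indeed, (S3) and (\ref{cone}) show that $\psi(t)$ is uniformly negligible for $|y|>y_0$, for some fixed $y_0$. The backward flow carries $\supp c$ into that region in a fixed time $\ln s_0$. For $t\ge s_0t_0$ the claim therefore follows from (\ref{Eg}). For $t<s_0t_0$ we use (\ref{Eg}) back to the time $t_0$. The backward flow only increases $E$, so the claim follows from (S3).

Consequently $\de_t\langle\Psi(t),\psi(t)\rangle=O(t^{-\infty})$ uniformly. At fixed $\phi$ and $t_0$, the limit of this overlap as $t\to\infty$ is given by stationary phase. The phase $S_--S$ vanishes at $\pi$, where it has a nondegenerate critical point, and the remainder is controlled by (\ref{dec}). We obtain
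\be\label{pair}
e^{i\pi/4}\Big(\frac{2\pi\lambda^2}{1+2\theta}\Big)^{1/2}\Lambda(\phi)=\langle\Psi(t_0),\phi\rangle+O(t_0^{-\infty}),
\ee
uniformly in $\phi$.

If $E_F<2$, the Fermi sea and $\Psi(t_0)$ are localized in disjoint regions of phase space. Then (\ref{pair}) gives $\cC=O(t_0^{-\infty})$.

If $E_F>2$, take a nonzero smooth $\chi_2\ge0$ supported where $\chi=1$ and $S_-<E_1$. By (S2) and (S3), projecting $\chi_2e^{-it_0S_-}$ onto $h(t_0)\le E_1$ changes it by $O(t_0^{-\infty})$. The projected vector lies in the Fermi sea, and its overlap with $\Psi(t_0)$ is $t_0^{(1+\theta)/2}(\int\chi_2b_0+o(1))$. Hence $\cC$ is at least a constant times $t_0^{1+\theta}$, which proves (D)(iii). With a Mott core, the fraction of the atoms in the ballistic tail at late times is thus at least of order $(t_0/t)^\theta$.

\section{Summary and conclusions}\label{CON}
We have determined the long-time expansion of lattice hard-core bosons under the ramp $\omega=\lambda/t$, with no restriction on the filling. The exponent (\ref{x}) and the log-period found in the continuum \cite{Deng,SK} belong to the stable fixed point of a damped pendulum, and they describe the bulk of the lattice cloud. The unstable fixed point has no continuum counterpart. It produces the tail (\ref{tail}) and the two branches (\ref{mom}) of the moments. For $\lambda<\sqrt2$ it changes the growth exponent of the radius and removes the modulation from its leading order.

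For a cloud without a Mott core the amplitude of the tail is smaller than any power of the initial frequency. The continuum limit therefore misses it, and the crossover to (\ref{R}) should be very late. With a Mott core the tail carries an extensive number of atoms, which makes this the natural setting for an optical-lattice experiment.

Some questions are not settled here. We have not excluded a null set of initial frequencies at which $\cC$ vanishes for ground states with few particles. We have not computed the logarithmic correction at $q=q_c$, nor the modulation depth $B$. Finally, the proofs rely on the mapping to free fermions and do not cover a finite on-site repulsion.

\end{document}
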